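# The Yukawa amplitude in $H\to ZV$ decays beyond leading order

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute higher-order QCD corrections to the Yukawa amplitude of the rare decays $H\to ZV$, where $V$ is a vector quarkonium. In light-cone factorization we obtain the hard kernel at order $\alpha_s^n\beta_0^{n-1}$ for every $n$, with exact dependence on $M_Z/M_H$ and for both CP-even and CP-odd couplings. This includes the full one-loop correction and the full $n_f$-dependent two-loop correction. The amplitude carries a strong phase $\delta\simeq0.17$, which we determine through order $\alpha_s^2$ in full QCD, and it is almost independent of the quarkonium wave function. Its real part is 10% below the leading-order value now in use. At lowest electroweak order, two angular moments of the four-lepton final state use this phase to separate anomalous Yukawa couplings from arbitrary real anomalous gauge couplings within a single decay mode. These moments are too small to measure at planned colliders.

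## I. Introduction

Inclusive Higgs rates mainly measure the moduli of the quark Yukawa couplings. Their signs and CP phases require interference with another amplitude. The exclusive decays $H\to\gamma V$ and $H\to ZV$, with $V=J/\psi$ or $\Upsilon$, provide such interference in clean leptonic final states [1–4].

Three channels contribute to $H\to ZV$. In the two gauge channels the Higgs boson emits a virtual $Z$ or photon, which converts into $V$. In the Yukawa channel it couples directly to the constituent quarks. Modak and Srivastava [1] combined the three at leading order and constructed angular asymmetries for the four-lepton final state. They pointed out that an anomaly in these asymmetries cannot be assigned to one sector without information from other decays.

Alte, König and Neubert [5] later expressed the gauge channels through measured decay constants, finding the opposite sign for their interference. They treated the Yukawa channel at tree level in light-cone factorization, and that formula is still in use [6]. Sun and Wang [7] computed the one-loop correction in nonrelativistic QCD (NRQCD), at lowest order in the quark velocity. For $H\to V\ell^+\ell^-$, Ref. [8] estimated the correction by borrowing the real-photon kernel. For $H\to\gamma V$ the light-cone kernel is known at one loop [9, 10], and the NRQCD amplitude at two loops [11].

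Two calculations in other contexts are close to ours. Li et al. [12] computed the one-loop kernel of a vector–pseudoscalar correlator with one massive quark, whose massless limit should contain our one-loop kernel. Meyer-Hermann and Schäfer [13] obtained the Borel transform of the corresponding *forward* amplitude, for the transversity distribution. A decay needs the off-forward kernel with two different virtualities. To our knowledge this has not been calculated beyond one loop.

We derive that kernel to all orders in $\beta_0\alpha_s$, using the standard bubble-chain method [14], which was applied to the pion transition form factor in Ref. [15]. This takes the Yukawa amplitude of $H\to ZV$ beyond one loop and, in the limit $M_Z\to0$, also extends the $H\to\gamma V$ kernel. We then use the phase of the amplitude to remove the ambiguity noted in Ref. [1].

Section II contains the kernel, its checks, and the size and phase of the amplitude. Section III gives the angular analysis, and Section IV our conclusions. The Appendix collects expansion coefficients and the real-photon limit.

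## II. Contributions of the gauge and Yukawa channels to $H\to ZV$ decays

### A. Form factors

We write the Yukawa interaction as $-(m_q/v)H\bar q(\kappa_q+i\tilde\kappa_q\gamma_5)q$. The vector coupling of the $Z$ is $gv_q/\cos\theta_W$, with $v_q=T_3^q/2-Q_q\sin^2\theta_W$. Its axial coupling does not contribute, by charge conjugation.

Let $p$ and $q$ be the momenta of $V$ and $Z$, and let $\hat z$ be the direction of $V$ in the Higgs rest frame. In terms of rest-frame polarization vectors, reached by boosts along $\hat z$,

$$
i\mathcal M=\frac{2gM_V}{v\cos\theta_W}\Big[\frac{F_L}{\chi}\,\hat z_i\hat z_j+F_T(\delta_{ij}-\hat z_i\hat z_j)+\tilde F_T\,\epsilon_{ijk}\hat z_k\Big]\varepsilon^*_{Z,i}\,\varepsilon^*_{V,j},\qquad \chi=\frac{M_ZM_V}{p\cdot q}. \tag{1}
$$

The normalization is that of Ref. [5]. We work at lowest electroweak order and at leading power in $M_V^2/M_H^2$, where

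$$
F_L=F_L^g,\qquad F_T=F_T^g+\kappa_qF_Y,\qquad \tilde F_T=\tilde F_T^g+\tilde\kappa_qF_Y. \tag{2}
$$

The superscript $g$ denotes the gauge channels. The Yukawa contribution to $F_L$ is power suppressed [5].

The same $F_Y$ multiplies both couplings because massless QCD conserves chirality. The two chiral parts of the Yukawa vertex, with coefficients $\kappa_q\pm i\tilde\kappa_q$, produce helicities $\mp1$ with identical kernels. By Eq. (1) these helicity amplitudes are $F_T\pm i\tilde F_T$.

We use the variables

$$
Q^2=\frac{M_H^2+M_Z^2}{2},\qquad \omega=\frac{M_H^2-M_Z^2}{M_H^2+M_Z^2},\qquad y_t=1+\omega(2t-1),\qquad L=\ln\frac{Q^2}{\mu^2}-i\pi . \tag{3}
$$

Numerically $Q=109.5$ GeV and $\omega=0.306$. We also write $\bar x=1-x$, $\xi=2x-1$, $a=C_F\alpha_s/4\pi$ and $b=\beta_0\alpha_s/4\pi$, with $\beta_0=11-2n_f/3$.

At leading power the pair has momenta $xp$ and $\bar xp$, with $p^2=0$. It is projected onto the meson by $\frac i4f_V^\perp\phi(x)\not{p}\not{\varepsilon}_V^*$ [10]. Here $f_V^\perp$ is the tensor decay constant and $\phi$ is the normalized chiral-odd twist-two distribution amplitude. Since $\phi(x)=\phi(\bar x)$, the two orderings of the $H$ and $Z$ vertices contribute equally. The intermediate quark has $(q+xp)^2=Q^2y_x$, and the Dirac trace gives $p\cdot q=\omega Q^2$. Hence

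$$
F_Y=\frac{v_q\,\omega}{M_V}\,m_q(\mu)f_V^\perp(\mu)\int_0^1dx\,\phi(x,\mu)\,T(x,\mu),\qquad T=T_0+O(\alpha_s),\qquad T_0=\frac1{y_x}. \tag{4}
$$

For $\phi=6x\bar x$ this reproduces Eq. (15) of Ref. [5]. In the static limit the quark denominator is proportional to $M_H^2+M_Z^2-M_V^2$; the coefficient $\mathcal K_3$ printed in Ref. [1] has the opposite sign of $M_Z^2$.

### B. The kernel to all orders in $\beta_0\alpha_s$

We work in $d=4-2\epsilon$ dimensions and multiply the gluon propagator by $(\mu^2/(-l^2))^\nu$, with $\nu=u-\epsilon$. The longitudinal part of the propagator cancels in the sum of diagrams by the Ward identity. External-leg corrections are scaleless. Four diagrams remain: the self-energy, the two vertex corrections and the box.

Each loop contains the gluon, one hard quark propagator and $j=0,1,2$ collinear quark propagators. Because $p^2=0$, the gluon and collinear denominators combine into a single massless one. Let $w$ be the Feynman parameter of the gluon in this step. The momentum flowing through the loop is then $k_t=q+tp$, with $t$ given in Table I, and we set $D_t=-k_t^2=-Q^2y_t-i0$.

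We combine this denominator with the hard one using weights $z$ and $\bar z$, and shift the hard-quark momentum to $l'+zk_t$. The loop integral, with measure $d^dl/i\pi^{d/2}$, becomes

$$
I=\frac{1}{\Gamma(1+\nu)}\int[dw]\,w^\nu\int_0^1dz\,z^{\nu+j}\Delta^{-u-j}\Big[\Gamma(u+j)N_0-\tfrac12\Gamma(u+j-1)\,\Delta N_2\Big],\qquad \Delta=z\bar zD_t. \tag{5}
$$

Here $N_0$ is the numerator at $l'=0$, and $N_2$ is its quadratic part with $l'^\alpha l'^\beta\to g^{\alpha\beta}$. For $j=0$ one has $w=1$. For $j=1$ the measure is $dw$ on $[0,1]$. For $j=2$ it is $dw\,d\alpha$ on $w,\alpha\ge0$, $w+\alpha\le1$.

The Dirac numerators of the four diagrams are

$$
\begin{aligned}
\text{self-energy:}\quad&\gamma^\alpha(\not{l}'+z\not{k}_x)\gamma_\alpha,\\
H\text{ vertex:}\quad&\gamma^\alpha(\not{l}'+z\not{k}_t)(\not{l}'-\bar z\not{k}_t-\bar t\not{p})\gamma_\alpha,\\
Z\text{ vertex:}\quad&\gamma^\alpha(\not{l}'-\bar z\not{k}_t+t\not{p})\not{\varepsilon}_Z^*(\not{l}'+z\not{k}_t)\gamma_\alpha,\\
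\text{box:}\quad&\gamma^\alpha(\not{l}'-\bar z\not{k}_t)\not{\varepsilon}_Z^*(\not{l}'+z\not{k}_t)(\not{l}'-\bar z\not{k}_t)\gamma_\alpha .
\end{aligned}
$$

In the box we have dropped terms with $\not{p}$ next to the projector, where they vanish. We reduce the numerators using $\varepsilon_Z^*\cdot k_t=0$, $2p\cdot k_t=D_0-D_1$ and $\gamma_\alpha\not{p}\not{\varepsilon}_V^*\gamma^\alpha=(d-4)\not{p}\not{\varepsilon}_V^*$. The results are in Table I.

**Table I.** Numerators, normalized so that the tree diagram is $1/D_x$. Each loop diagram adds $-a\,e^{\gamma_E\epsilon}\mu^{2u}I$.

| Diagram | $j$ | $t$ | $N_0$ | $N_2$ |
|---|---|---|---|---|
| self-energy | 0 | $x$ | $(d-2)z/D_x$ | $0$ |
| $H$ vertex | 1 | $1-\bar xw$ | $[d\,z\bar zD_t+2z(D_1-D_t)]/D_x$ | $d^2/D_x$ |
| $Z$ vertex | 1 | $xw$ | $[(d-2)z\bar zD_t+2z(D_0-D_t)]/D_x$ | $(d-2)^2/D_x$ |
| box | 2 | $\alpha+xw$ | $(d-4)z\bar z^2D_t$ | $(d-4)[2(d-1)\bar z+(d-4)z]$ |

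The $z$ integrals are Beta functions. In the box they combine through $u(u-2+2\epsilon)-\epsilon(2-\epsilon)=-(u+\epsilon)(2-\epsilon-u)$. Define

$$
\langle f\rangle_i=\int_0^1dw\,f\Big|_{y=y_i+w(y_x-y_i)}\quad(i=0,1),\qquad \sigma=\frac{2(1-\epsilon)}{2-\epsilon-u}.
$$

The four diagrams then sum to

$$
\delta T=a\,e^{\gamma_E\epsilon-uL}\,\frac{\Gamma(u)\Gamma(1-u)\Gamma(2-\epsilon)}{\Gamma(1+\nu)\Gamma(2-\epsilon-u)}\,R(\epsilon,u), \tag{6}
$$

where, in the order of Table I,

$$
\begin{aligned}
y_xR={}&-\sigma y_x^{-u}+\Big\langle w^\nu y^{-u}\Big(2-2\epsilon+\frac{2y_1}{y}\Big)\Big\rangle_1+\Big\langle w^\nu y^{-u}\Big(\frac{2y_0}{y}-\sigma-2\epsilon\Big)\Big\rangle_0\\
&-2\epsilon(u+\epsilon)\,y_x\int dw\,d\alpha\;w^\nu\,y_{\alpha+xw}^{-1-u}.
\end{aligned} \tag{7}
$$

The leading power of $n_f$ at $n$ loops comes from $n-1$ quark bubbles in the gluon line, which corresponds to $u=nε$. As usual we express it through $\beta_0$. Each bubble supplies a factor $b_0B(\epsilon)(\mu^2/(-l^2))^\epsilon/\epsilon$, where $b_0=b\epsilon/(\epsilon+b)$ is the bare coupling and

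$$
B(\epsilon)=6e^{\gamma_E\epsilon}\frac{\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}=1+\tfrac53\epsilon+\dots
$$

The unsubtracted kernel is therefore

$$
T_0+\frac{C_F}{\beta_0}\sum_{n\ge1}\frac{\mathcal F(\epsilon,n\epsilon)}{n}\Big(\frac{b}{\epsilon+b}\Big)^n,\qquad \mathcal F(\epsilon,u)=B^{u/\epsilon-1}\,\frac{u\,\delta T}{a}=\sum_{j,k\ge0}\mathcal F_{jk}\,\epsilon^ju^k .
$$

In the coefficient of $b^N$ in this sum, $\mathcal F_{jk}$ is multiplied by

$$
\epsilon^{j+k-N}\sum_{n=1}^N(-1)^{N-n}\binom{N-1}{n-1}n^{k-1}.
$$

The finite sum equals $(-1)^{N-1}/N$ for $k=0$, vanishes for $0<k<N$, and equals $(N-1)!$ for $k=N$. Only $\mathcal F(\epsilon,0)$ therefore produces poles. Removing them gives our main result, the $\overline{\rm MS}$ kernel

$$
\boxed{\,T=\frac1{y_x}+a\sum_{n\ge1}b^{\,n-1}T_n,\qquad T_n=(n-1)!\,\mathcal F_{0n}+\frac{(-1)^{n-1}}{n}\,\mathcal F_{n0}\,} \tag{8}
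$$

with generating functions

$$
\mathcal F(0,u)=\frac{e^{u(5/3-L)}}{1-u}R(0,u),\qquad \mathcal F(\epsilon,0)=G(\epsilon)R(\epsilon,0), \tag{9}
$$

$$
G(\epsilon)=\frac{\Gamma(4-2\epsilon)}{6\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)^2}=1-\tfrac53\epsilon-\tfrac13\epsilon^2+\dots
$$

For $\omega<1$ all the $y$'s are bounded away from zero. The only poles of $\mathcal F(0,u)$ at positive $u$ are thus at $u=1$ and $u=2$, and the series is ambiguous only at order $\Lambda_{\rm QCD}^2/Q^2$.

To write out the first two terms, let

$$
L_t=L+\ln y_t,\qquad W_i=\Big\langle\frac{y_i}{y}\Big\rangle_i=\frac{y_i\ln(y_i/y_x)}{y_i-y_x}.
$$

In $T_1=\mathcal F_{01}+\mathcal F_{10}$ the integrals containing $y_i\ln w/y$ cancel. The remaining integrals are elementary and give the full one-loop kernel,

$$
y_xT_1=-3-W_1(L_1+L_x)+W_0(3-L_0-L_x). \tag{10}
$$

For $T_2=\mathcal F_{02}-\frac12\mathcal F_{20}$, define

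$$
E=\tfrac53-L-\ln y+\ln w,\qquad P(E)=1+E+\tfrac12E^2,\qquad \tilde P(E)=\tfrac74+\tfrac32E+\tfrac12E^2 .
$$

The box integral at $u=\epsilon=0$ is the second divided difference of $y\ln y$ at $y_0,y_x,y_1$, which equals $(W_1-W_0)/2\omega$. We obtain

$$
\begin{aligned}
y_xT_2={}&-\tfrac23-\tilde P\big(\tfrac53-L_x\big)+2\langle P(E)\rangle_1-\langle\tilde P(E)\rangle_0+\frac{y_x(W_1-W_0)}{2\omega}\\
&+\sum_{i=0,1}\Big\langle\frac{y_i}{y}\Big[2P(E)-\tfrac12\ln^2w-\tfrac53\ln w+\tfrac13\Big]\Big\rangle_i .
\end{aligned} \tag{11}
$$

This is the entire $n_f$-dependent two-loop term. A closed quark loop carrying the $Z$ vertex and two gluons is excluded by charge conjugation. A light-quark loop carrying the Higgs vertex needs an additional mass insertion.

Only the part of $T$ that is even in $\xi$ enters Eq. (4). At $L=0$ this part has the expansion (see the Appendix)

$$
\begin{aligned}
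T_0&\to1+\omega^2\xi^2+O(\omega^4),\\
T_1&\to-\tfrac32\omega+\tfrac12\omega^2(13\xi^2-1)+O(\omega^3),\\
T_2&\to\tfrac{127}{18}-2\omega+\tfrac19\omega^2(217\xi^2-15)+O(\omega^3).
\end{aligned} \tag{12}
$$

### C. Checks

*Poles.* Using $y_t-y_x=2\omega(t-x)$, Eq. (7) at $u=0$ becomes

$$
R(\epsilon,0)=\frac{4-2\epsilon}{1-\epsilon}T_0(x)+2\int_0^1dt\,\frac{w^{1-\epsilon}}{|t-x|}\big[T_0(x)-T_0(t)\big]-2\epsilon^2\int dw\,d\alpha\,w^{-\epsilon}\,T_0(\alpha+xw). \tag{13}
$$

In the first integral $w=t/x$ for $t<x$ and $w=\bar t/\bar x$ for $t>x$. Equation (13) is an $\omega$-independent operator acting on the tree kernel, as factorization requires. At $\epsilon=0$ it is the chiral-odd evolution kernel plus the mass anomalous dimension.

The simple poles give the anomalous dimension $a\mathcal F(-b,0)$. For constant $T_0$, where $R(\epsilon,0)=8/(2-\epsilon)$, this is $a(4+\frac{14}3b+\dots)$. It agrees with the known running of $m_qf_V^\perp$ quoted in Eq. (15) below.

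*Real photon.* For $M_Z\to0$ one has $W_0\to0$ and $W_1\to-\ln x/\bar x$. Adding the $x\leftrightarrow\bar x$ term, Eq. (10) gives the relative correction $a[\,2L_1\ln(x\bar x)+\ln^2x+\ln^2\bar x-3\,]$. This is Eq. (21) of Ref. [10].

*Forward limit.* Take $\omega\to0$ at fixed $\omega\xi$. The coefficient of $(-\omega\xi)^n$ in $R(0,u)$ is

$$
-\sigma\frac{(1+u)_n}{n!}+\sum_{k=0}^n\frac{(2-\sigma)(u)_k+4(1+u)_k}{k!\,(1+u+k)},
$$

where $(u)_k$ is the Pochhammer symbol. Divided by $u(1-u)$, this reproduces Eq. (16) of Ref. [13] for every $n$. Equation (10) gives $0,\frac72,\frac{13}2,\frac{109}{12},\frac{227}{20}$ for $n=0,\dots,4$, in agreement with Eq. (32) there.

*Conformal symmetry.* At the fixed point $\epsilon=-b$, the conformal operator product expansion [16] fixes the term linear in $\omega$ to be $-\omega(\Delta_V-\Delta_S)/(\Delta_T+1)$. The $\Delta$'s are the dimensions of the vector, scalar and tensor currents. To our order this is

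$$
-a\omega\,\frac{6+5b}{4+2b}=-\tfrac32a\omega\big(1+\tfrac13b+\dots\big).
$$

Equation (6) at $u=\epsilon$ gives $-\frac32a\omega(1+\epsilon)$, and Eq. (12) adds $-2ab\omega$. At $\epsilon=-b$ the two results agree. This tests a finite, off-forward two-loop term.

### D. Size and phase of the amplitude

Every $T_n$ is analytic in $\xi$ outside the cut $\xi\le-1/\omega$. The Gegenbauer coefficients of such a function fall geometrically, with asymptotic ratio

$$
\frac{1-\sqrt{1-\omega^2}}{\omega}=\frac{M_H-M_Z}{M_H+M_Z}=0.157 .
$$

The Gegenbauer moments of any distribution supported on $[0,1]$ grow at most as a power. The series that is used to resum logarithms therefore converges even for the singular distribution amplitudes of NRQCD. For $H\to\gamma V$, by contrast, a special summation method is needed [17].

The dependence on the shape of $\phi$ is correspondingly weak. Let $\overline{\xi^2}=\int dx\,\phi\,\xi^2$. For any non-negative $\phi$ with $\overline{\xi^2}\le1/5$, the inequality $1\le(1-\omega^2\xi^2)^{-1}\le1+\omega^2\xi^2/(1-\omega^2)$ gives

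$$
1\le\int_0^1dx\,\phi\,T_0\le1.021 . \tag{14}
$$

The same insensitivity is known for $\gamma^*\gamma^*\to\pi$ [18].

The phase follows from analytic continuation, as for timelike form factors [19]. If both external virtualities were spacelike, with the same $\omega$, the kernel would be real. It depends on $Q^2$ only through $L$, so it is real at $L=0$ to every order.

Let $\mathcal G(s)$ be $m_qf_V^\perp\int\phi\,T$ evaluated with $\mu^2=s$ and $L=0$. Since $F_Y$ does not depend on $\mu$,

$$
F_Y=\frac{v_q\omega}{M_V}\,\mathcal G(Q^2e^{-i\pi}).
$$

The $k$-th derivative of $\ln\mathcal G$ with respect to $\ln s$ is $O(\alpha_s^k)$, and only odd $k$ contribute to the phase. Thus $\delta=-\pi\,d\ln\mathcal G/d\ln s+O(\alpha_s^3)$.

The two-loop anomalous dimensions of the mass and the tensor current [20] give, with $A=\alpha_s/4\pi$,

$$
\frac{d\ln(m_qf_V^\perp)}{d\ln\mu^2}=-\gamma_0A-\gamma_1A^2,\qquad \gamma_0=\frac{16}{3},\qquad \gamma_1=\frac{968}{9}-\frac{112}{27}n_f . \tag{15}
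$$

Equation (13) gives $d\overline{\xi^2}/d\ln\mu^2=-\frac{10}3a(\overline{\xi^2}-\frac15)$. Combining these with Eq. (12), for $n_f=5$ and $\mu=Q$, we find

$$
\delta=\frac43\alpha_s\Big[1+\frac56\omega^2\Big(\overline{\xi^2}-\frac15\Big)\Big]+\frac{\alpha_s^2}{16\pi}\Big(\frac{2344}{27}-\frac{46}{3}\omega\Big)+O(\alpha_s\omega^4,\ \alpha_s^2\omega^2,\ \alpha_s^3). \tag{16}
$$

This holds in full QCD, because the two-loop constants that we have not computed first affect $\delta$ at order $\alpha_s^3$. With $\alpha_s(Q)=0.1148$ the two terms give $\delta=0.153+0.022$. Varying $\overline{\xi^2}$ between $0$ and $1/5$ changes $\delta$ by less than $0.003$.

To resum both the collinear logarithms and the powers of $\pi$, we evolve $m_qf_V^\perp$ to $\mu^2=Q^2e^{-i\pi}$. Let $A'$ be the coupling at that point, so that $A'/A=0.948+0.218i$ with two-loop running ($\beta_1=116/3$). The evolution from $Q^2$ supplies the factor

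$$
\Big(\frac{A'}{A}\Big)^{\gamma_0/\beta_0}\exp\Big[\Big(\frac{\gamma_1}{\beta_0}-\frac{\gamma_0\beta_1}{\beta_0^2}\Big)(A'-A)\Big]=e^{-0.0225+0.1730i}.
$$

For $\phi=6x\bar x$, the tree kernel and the corrections in Eq. (12) give $\int\phi\,T=1.0195\,(1.0005+0.0013i)$. Hence

$$
F_Y=0.997\,e^{0.174i}\;\frac{v_q\,\omega}{M_V}\,m_q(Q)f_V^\perp(Q). \tag{17}
$$

Table II follows by substituting the inputs of Refs. [5, 10]. For $J/\psi$ and $\Upsilon(1S)$ respectively, these are $f_V=403.3$ and $684.4$ MeV, and $f_V^\perp(2\,\text{GeV})/f_V=0.91\pm0.14$ and $1.09\pm0.04$. Two-loop running gives $m_c(Q)=0.629$ GeV, $m_b(Q)=2.82$ GeV and $f_V^\perp(Q)/f_V^\perp(2\,\text{GeV})=0.812$.

**Table II.** The Yukawa form factor $F_Y$ in MeV.

| | $J/\psi$ | $\Upsilon(1S)$ |
|---|---|---|
| static tree level ($m_q=M_V/2$, $f_V^\perp=f_V$) | $5.9$ | $-18.1$ |
| light-cone tree level [5] | $1.95$ | $-10.47$ |
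| this work, Eq. (17) | $1.74+0.31i$ | $-9.38-1.65i$ |
| normalization error from $f_V^\perp$ | 15% | 4% |

The real part is about 10% below the value of Ref. [5]. The tree-level result changes by about 8% when $\mu$ is doubled or halved. The leading perturbative uncertainty of Eq. (17) is the $n_f$-independent two-loop constant. If it were as large as the $\beta_0$ term, it would change $F_Y$ by 0.6%.

A narrower $\phi$ lowers $|F_Y|$ by about 2% at most, and power corrections are about 1% for $\Upsilon$. The branching fractions are dominated by the gauge channels and change by only a few per mille.

## III. Angular analysis and observables for $H\to ZV\to4\ell$ decays

Let $\mathbf n$ and $\mathbf m$ be the directions of the negative leptons in the $Z$ and $V$ rest frames. Their polar angles $\theta_1$ and $\theta_2$ are both measured from $\hat z$, and $\varphi=\varphi_2-\varphi_1$ is their relative azimuth. Define

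$$
r=\chi\frac{F_T}{F_L},\qquad \tilde r=\chi\frac{\tilde F_T}{F_L},\qquad \mathcal N=1+2|r|^2+2|\tilde r|^2 .
$$

The lepton tensors are $\delta_{ii'}-n_in_{i'}-i\eta\,\epsilon_{ii'k}n_k$ for the $Z$ and $\delta_{jj'}-m_jm_{j'}$ for $V$. Here $\eta=(g_L^2-g_R^2)/(g_L^2+g_R^2)\simeq0.15$ is built from the leptonic $Z$ couplings.

We contract these tensors with Eq. (1). Writing $c_k=\cos\theta_k$, $s_k=\sin\theta_k$ and $r_\varphi=r\cos\varphi+\tilde r\sin\varphi$, the result is

$$
\begin{aligned}
\frac{32\pi\mathcal N}{9\,\Gamma}\frac{d^3\Gamma}{dc_1dc_2d\varphi}={}&s_1^2s_2^2\big(1+|r_\varphi|^2\big)+\big(|r|^2+|\tilde r|^2\big)(c_1^2+c_2^2)+2\eta\,c_1(1+c_2^2)\,{\rm Im}(\tilde rr^*)\\
&+2c_1c_2s_1s_2\,{\rm Re}\,r_\varphi+2\eta\,s_1s_2c_2\big({\rm Im}\,\tilde r\cos\varphi-{\rm Im}\,r\sin\varphi\big).
\end{aligned} \tag{18}
$$

The single-angle asymmetries of Ref. [1] probe only the first line. If CP is conserved they measure $|r|$ alone, and so cannot distinguish a change of $\kappa_q$ from a change of $F_T^g$.

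The second line contains the longitudinal–transverse interference, which is familiar from Refs. [4, 21]. It is isolated by the event averages

$$
\begin{aligned}
X_c&=\langle\sin2\theta_1\sin2\theta_2\cos\varphi\rangle=\frac{4\,{\rm Re}\,r}{25\,\mathcal N},&
X_s&=\langle\sin2\theta_1\sin2\theta_2\sin\varphi\rangle=\frac{4\,{\rm Re}\,\tilde r}{25\,\mathcal N},\\
Y_s&=\langle\sin\theta_1\sin2\theta_2\sin\varphi\rangle=-\frac{2\eta\,{\rm Im}\,r}{5\,\mathcal N},&
Y_c&=\langle\sin\theta_1\sin2\theta_2\cos\varphi\rangle=\frac{2\eta\,{\rm Im}\,\tilde r}{5\,\mathcal N}.
\end{aligned} \tag{19}
$$

These follow from the uniform averages $2/3$ of $\sin^2\theta$ and $8/15$ of $\sin^22\theta$. The normalization is measured by $1/\mathcal N=2-5\langle\cos^2\theta_2\rangle$, and the partial width then gives $|F_L|$.

Heavy new physics modifies the $HZZ$ and $HZ\gamma$ vertices through Hermitian local operators. The gauge form factors then stay real, whatever their size. The imaginary parts in Eq. (2) come from $F_Y$ alone, and we can invert:

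$$
\kappa_q=\frac{F_L\,{\rm Im}\,r}{\chi\,{\rm Im}\,F_Y},\qquad \tilde\kappa_q=\frac{F_L\,{\rm Im}\,\tilde r}{\chi\,{\rm Im}\,F_Y}, \tag{20}
$$

$$
\frac{\chi F_T^g}{F_L}={\rm Re}\,r-\cot\delta\;{\rm Im}\,r,\qquad \frac{\chi\tilde F_T^g}{F_L}={\rm Re}\,\tilde r-\cot\delta\;{\rm Im}\,\tilde r . \tag{21}
$$

A single decay mode thus determines both Yukawa couplings and all three gauge form factors, up to an unobservable common sign. With real tree-level amplitudes this inversion does not exist. Equation (21) needs neither $m_q$ nor $f_V^\perp$; its only QCD input is the phase (16).

As an illustration we take $\Upsilon(1S)$, for which $\chi=0.238$. With the Standard Model $HZZ$ coupling and an anomalous $HZ\gamma$ coupling $\kappa_{\gamma Z}$, Ref. [5] gives

$$
F_L^g=(-118.1-0.64\,\kappa_{\gamma Z})\ \text{MeV},\qquad F_T^g=(-92.8-11.2\,\kappa_{\gamma Z})\ \text{MeV}.
$$

Table III compares the Standard Model with two benchmarks. They have the same $|r|$, so the asymmetries of Ref. [1] cannot tell them apart. The sign of $Y_s$ does.

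**Table III.** CP-conserving benchmarks for $H\to Z\,\Upsilon(1S)$.

| Benchmark | $\kappa_b$ | $\kappa_{\gamma Z}$ | $r$ | $X_c$ | $Y_s$ |
|---|---|---|---|---|---|
| I (Standard Model) | $1$ | $0$ | $0.206+0.0033i$ | $0.030$ | $-1.8\times10^{-4}$ |
| II (gauge anomaly) | $1$ | $-1.75$ | $0.168+0.0034i$ | $0.025$ | $-1.9\times10^{-4}$ |
| III (Yukawa anomaly) | $-1$ | $0$ | $0.168-0.0033i$ | $0.025$ | $+1.9\times10^{-4}$ |

Three effects lie outside Eqs. (20) and (21):

- The $b$-quark loop in the $HZ\gamma$ vertex has an absorptive part [5]. For $\Upsilon$ it is 0.6% of ${\rm Im}\,F_Y$, and it is itself proportional to $\kappa_b$. For $J/\psi$ it is not negligible.
- The power-suppressed Yukawa term in $F_L$ is of order $\chi^2F_Y$. We estimate its effect on ${\rm Im}\,r$ at 5%.
- Electroweak loops and top-induced gluonic amplitudes can generate phases that do not involve $\kappa_q$. We have not computed them, and they would be needed before Eq. (20) is applied to data.

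The statistical requirements are severe. For a mostly longitudinal sample, the weights defining $X_c$ and $Y_s$ have variances $0.10$ and $0.18$. A unit error on $\kappa_b$ then needs about $2\times10^4$ events from $X_c$, if the gauge couplings are known, and about $5\times10^6$ events from $Y_s$. The four-lepton branching fraction is about $5\times10^{-8}$, so the high-luminosity LHC will produce of order ten such events.

## IV. Conclusion

We have computed the hard kernel for the Yukawa channel of $H\to ZV$ to all orders in $\beta_0\alpha_s$, with exact dependence on $M_Z/M_H$. The result is Eq. (8), and its one- and two-loop terms are Eqs. (10) and (11). It reproduces the known real-photon and forward limits, and its poles have the form that factorization requires.

The resummed amplitude is fixed by $m_qf_V^\perp$ to about 2%. Its real part is 10% smaller than the tree-level light-cone value, and its phase is given through order $\alpha_s^2$ by Eq. (16). At lowest electroweak order this phase separates the gauge and Yukawa sectors within one decay mode, although the required event samples are beyond planned colliders.

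The calculation is not a complete two-loop result, since the $n_f$-independent real part remains unknown. The kernel also applies to the vector-current Yukawa amplitude of $H\to V\ell^+\ell^-$ away from the $Z$ pole, and to $H\to\gamma V$, where the Yukawa channel has much greater weight.

## Appendix

**Expansion in $\omega$.** In $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_0$ one has $y=1+\omega[\pm(1-w)+w\xi]$, with the upper and lower sign respectively. After expanding in $\omega$, every integral in Eq. (7) is a power integral. Table IV lists the terms even in $\xi$. Inserting them in Eq. (8) gives Eq. (12).

**Table IV.** Taylor coefficients of $\mathcal F$ at $L=0$.

| Term | $\mathcal F_{01}$ | $\mathcal F_{10}$ | $\mathcal F_{02}$ | $\mathcal F_{20}$ |
|---|---|---|---|---|
| $1$ | $14/3$ | $-14/3$ | $47/9$ | $-11/3$ |
| $\omega$ | $-3/2$ | $0$ | $-2$ | $0$ |
| $\omega^2$ | $-19/18$ | $5/9$ | $-73/54$ | $17/27$ |
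| $\omega^2\xi^2$ | $275/18$ | $-79/9$ | $574/27$ | $-154/27$ |

**Real photon.** For $M_Z=0$ we normalize virtualities to $M_H^2$, so that $y_t\to t$ and $L\to L_H=\ln(M_H^2/\mu^2)-i\pi$. We integrate Eq. (7) with $\phi=6x\bar x$, doing the $x$ integral first in the $H$-vertex term, and divide by the tree value $3$. This gives

$$
\mathcal F(0,u)\to\frac{4e^{u(5/3-L_H)}}{1-u}\Big[\frac{4}{u(2-u)^2}-\frac{\pi}{\sin\pi u}\Big],
$$

$$
\mathcal F(\epsilon,0)\to G(\epsilon)\Big[\frac{4\,[\psi(2)-\psi(1-\epsilon)]}{1+\epsilon}-\frac{2\epsilon}{1-\epsilon}-\epsilon^2+O(\epsilon^3)\Big].
$$

By Eq. (8), the Yukawa amplitude of $H\to\gamma V$ with this distribution amplitude is multiplied by

$$
1+a(1-4L_H)+ab\Big[2L_H^2-\frac{41-2\pi^2}{3}L_H+\frac{385}{18}-\frac{8\pi^2}{9}-2\zeta_3\Big]+\dots
$$

The one-loop term agrees with Eqs. (25)–(27) of Ref. [10]. The two-loop term is, to our knowledge, new.
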